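\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=27mm]{geometry}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\operatorname{e}}
\newcommand{\tRe}{\operatorname{Re}}
\newcommand{\lle}{\preccurlyeq}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[The twisted fourth moment]{The twisted fourth moment of the Riemann zeta-function without Watt's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bettin, Bui, Li and Radziwi\l\l\ evaluated the fourth moment of the Riemann zeta-function against Dirichlet polynomials of length $T^{\frac14-\eps}$. We give a short proof of their theorem with the same error term. It uses neither Watt's theorem on Kloosterman fractions nor an asymptotic formula for the quadratic divisor problem.

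The main terms come from one exact identity, with no comparison of Euler products. The exceptional eigenvalues, which are the reason for using Watt's theorem, are controlled by the level switching of Deshouillers and Iwaniec together with the convexity bound.
\end{abstract}

\maketitle

\section{Introduction}

Much of our information about $\zeta(s)$ on the critical line comes from mean values. The second and fourth moments are classical (see \cite[Chapter VII]{Ti}), but most applications require them with an extra Dirichlet polynomial
\[
A(s)=\sum_{a\leq T^\vartheta}\frac{\alpha_a}{a^s},\qquad \alpha_a\ll a^\eps,
\]
and they improve as $\vartheta$ grows. The upper bound
\[
\int_0^T|\zeta(\tfrac12+it)|^4|A(\tfrac12+it)|^2\,dt\ll_\eps T^{1+\eps}
\]
is due to Iwaniec \cite{I} for $\vartheta<1/10$, to Deshouillers and Iwaniec \cite{DI2} for $\vartheta<1/5$, and to Watt \cite{W} for $\vartheta<1/4$. Motohashi \cite{M} gave a spectral decomposition of such integrals, and Hughes and Young \cite{HY} found the asymptotic formula for $\vartheta<1/11$. Bettin, Bui, Li and Radziwi\l\l\ \cite{BBLR} extended that formula to the whole of Watt's range. Our purpose is to prove their result more simply.

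For $z=(z_1,z_2,z_3,z_4)\in\mathbb C^4$ put
\[
\mathcal L(z,t)=\zeta(\tfrac12+it+z_1)\zeta(\tfrac12+it+z_2)\zeta(\tfrac12-it+z_3)\zeta(\tfrac12-it+z_4).
\]
With $\sigma_{z_1,z_2}(n)=\sum_{n_1n_2=n}n_1^{-z_1}n_2^{-z_2}$, define
\[
P_a(z)=\prod_{p^\nu\|a}\frac{\sum_{j\geq0}\sigma_{z_1,z_2}(p^j)\sigma_{z_3,z_4}(p^{j+\nu})p^{-j}}{\sum_{j\geq0}\sigma_{z_1,z_2}(p^j)\sigma_{z_3,z_4}(p^{j})p^{-j}}
\]
and
\[
Z_{a,b}(z)=\frac{\prod_{i\leq2<j}\zeta(1+z_i+z_j)}{\zeta(2+z_1+z_2+z_3+z_4)}\,P_a(z)P_b(z_3,z_4,z_1,z_2).
\]
We write $\tau=t/2\pi$ throughout, and set
\begin{align*}
\mathcal M_{a,b}(z,t)={}&Z_{a,b}(z_1,z_2,z_3,z_4)+\tau^{-z_1-z_2-z_3-z_4}Z_{a,b}(-z_3,-z_4,-z_1,-z_2)\\
&+\tau^{-z_1-z_3}Z_{a,b}(-z_3,z_2,-z_1,z_4)+\tau^{-z_1-z_4}Z_{a,b}(-z_4,z_2,z_3,-z_1)\\
&+\tau^{-z_2-z_3}Z_{a,b}(z_1,-z_3,-z_2,z_4)+\tau^{-z_2-z_4}Z_{a,b}(z_1,-z_4,z_3,-z_2).
\end{align*}
The poles of the six terms cancel, as we recall in Section~\ref{s:afe}. The following is \cite[Theorem 1.1]{BBLR}.

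\begin{theorem}\label{main}
Fix $\vartheta\geq0$, let $T$ be large and let $z_1,\dots,z_4\ll(\log T)^{-1}$. Suppose that $\Phi$ is smooth, vanishes outside $[1,2]$, and satisfies $\Phi^{(j)}\ll_jT^\eps$ for all $j\geq0$. Let $A(s)$ be as above and $B(s)=\sum_{b\leq T^\vartheta}\beta_bb^{-s}$ with $\beta_b\ll b^\eps$. Then
\begin{align*}
&\int_\R\mathcal L(z,t)A(\tfrac12+it)\overline{B(\tfrac12+it)}\,\Phi\Big(\frac tT\Big)dt\\
&\qquad=\sum_g\sum_{(a,b)=1}\frac{\alpha_{ga}\overline{\beta_{gb}}}{gab}\int_\R\mathcal M_{a,b}(z,t)\Phi\Big(\frac tT\Big)dt+O_\eps\Big(T^{\frac12+2\vartheta+\eps}+T^{\frac34+\vartheta+\eps}\Big).
\end{align*}
\end{theorem}

The coefficients play no part in the argument, and we prove the following stronger form.

\begin{theorem}\label{abs}
Let $T,z,\Phi$ be as in Theorem~\ref{main}, and for coprime $a,b$ put
\[
E(a,b)=\int_\R\bigg(\frac{\mathcal L(z,t)}{\sqrt{ab}}\Big(\frac ab\Big)^{-it}-\frac{\mathcal M_{a,b}(z,t)}{ab}\bigg)\Phi\Big(\frac tT\Big)dt.
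\]
Then, for $1\leq Q\leq T^{O(1)}$,
\[
\sum_{\substack{ab\leq Q\\(a,b)=1}}|E(a,b)|\ll_\eps T^{\frac12+\eps}Q+T^{\frac34+\eps}Q^{\frac12}.
\]
\end{theorem}

\noindent\textbf{Remarks.}
\begin{itemize}
\item Only the product of the two lengths matters. Polynomials of lengths $T^{\vartheta_1}$ and $T^{\vartheta_2}$ are admissible whenever $\vartheta_1+\vartheta_2<1/2$.
\item From the theory of automorphic forms we quote the Kuznetsov formula, the ordinary spectral large sieve, Selberg's bound $\lambda_1\geq3/16$, and the convexity bound for Hecke $L$-functions. They are stated in Section~\ref{s:tools}. The first three also underlie Watt's theorem. All the weighted estimates for the exceptional spectrum that we need are proved here.
\end{itemize}

The proof in \cite{BBLR} first establishes an asymptotic formula for the quadratic divisor problem $am_1m_2-bn_1n_2=h$. Its error term is treated by Watt's theorem in some ranges and by Weil's bound in others. It yields eight integrals, which are paired by a functional equation and matched with $\mathcal M_{a,b}$ prime by prime. We keep the opening moves of \cite{BBLR}: smooth cutoffs ordering $m_1,m_2$ and $n_1,n_2$, followed by Poisson summation in a long variable. After that there are two differences.

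The first concerns the main terms. We apply the approximate functional equation to the \emph{difference} between the two terms in $E(a,b)$, using the permutation symmetry of $\mathcal M_{a,b}$ observed in \cite{CFKRS}. Only two of the six main terms survive, and Poisson summation in $h$ shows that they equal the diagonal plus the zero frequency exactly. This last step is essentially the computation of the two main terms of the twisted second moment \cite{BCH,BCR}; compare also \cite{CK}. We need no weights with prescribed zeros, no separation of the shifts and no identities between Euler factors. The quadratic divisor theorem of \cite{BBLR} is bypassed, and we do not reprove it.

The second concerns the exceptional eigenvalues. Watt's insight was that one must exploit coefficients which are a convolution of two smooth sequences. His estimate for them \cite[Theorem 2]{W} rests on a long direct treatment of a multiple sum of Kloosterman sums, followed by an induction (see the account in the introduction to \cite{W2}). In the case needed here, one application of the level switching of Deshouillers and Iwaniec \cite{DI} lowers the level from $Q$ to about $Q^{1/2}$, and at that level the convexity bound is enough. The resulting estimate covers all ranges at once.

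To state it we fix some notation. All size parameters lie between $T^{-O(1)}$ and $T^{O(1)}$. We write $U\lle V$ if $U\ll_\eps T^\eps V$ for every $\eps>0$, and $q\sim Q$ for $Q\leq q<2Q$. A quantity is \emph{negligible} if it is $O_C(T^{-C})$ for every $C$. As usual, $\e(x)=e^{2\pi ix}$ and $S(m,n;l)$ is the Kloosterman sum. A smooth function $W$ on $(0,\infty)^k$ is \emph{flat at} $(N_1,\dots,N_k)$ if it is supported on $x_i\asymp N_i$ and
\[
(x_1\partial_1)^{j_1}\cdots(x_k\partial_k)^{j_k}W\ll_{j_1,\dots,j_k}1\qquad(j_1,\dots,j_k\geq0).
\]
(Such functions are called inert in \cite{KPY}.) Our estimates depend on a flat function only through these implied constants.

\begin{theorem}\label{kl}
Let $Q,X,\Delta\geq1$ and $H,J,R\gg1$, with $HJ\ll\Delta^2Q$ and $R\ll\Delta Q^{1/2}$. For each coprime pair $a,b$ with $ab\sim Q$, let $W_{a,b}$ be flat at $(H,J,R,X\sqrt{HJR/a})$. Then
\[
\sum_{\substack{ab\sim Q\\(a,b)=1}}\bigg|\sum_{h,j,r}\sum_{\substack{b\mid l\\(l,a)=1}}\frac{S(\overline ahj,\pm r;l)}{l\sqrt a}W_{a,b}(h,j,r,l)\bigg|\lle\Delta^3\sqrt{HJR}\,\big(Q+\sqrt{QX}\big).
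\]
\end{theorem}

Section 2 deduces Theorems~\ref{main} and~\ref{abs} from Theorem~\ref{kl}, which is proved in Section 3.

\section{Proof of Theorem~\ref{main} and Theorem~\ref{abs}}

After dividing $\Phi$ by $T^\eps$ we may assume that $\Phi^{(j)}\ll_j1$. We fix a small $\eta>0$, on which implied constants may depend, and put $\Delta=T^\eta$. The exponent in $\Delta^{O(1)}$ is always absolute. Until Section~\ref{s:end} we have $(a,b)=1$, $ab\leq Q$ and $T\leq t\leq2T$.

\subsection{The approximate functional equation}\label{s:afe}

For $y\in\mathbb C^4$ write $\langle y\rangle=\frac12(y_1+y_2+y_3+y_4)$ and $y^*=(y_1,-y_4,y_3,-y_2)$. Suppressing $a,b,t$, define
\begin{gather*}
\cF(y)=\tau^{\langle y\rangle}\frac{\mathcal L(y,t)}{\sqrt{ab}}\Big(\frac ab\Big)^{-it},\qquad
\cS(y)=\tau^{\langle y\rangle}\frac{\mathcal M_{a,b}(y,t)}{ab},\\
\cZ(y)=\tau^{\langle y\rangle}\frac{Z_{a,b}(y)}{ab},\qquad\cZ_*(y)=\cZ(y^*).
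\end{gather*}
Thus $E(a,b)=\int\Psi(t)(\cF-\cS)(z)\,dt$, where $\Psi(t)=\Phi(t/T)\tau^{-\langle z\rangle}$ is flat at $T$.

We record three properties of the main term. By Ramanujan's identity, the denominator at $p$ in $P_a(y)$ equals $(1-p^{-2-2\langle y\rangle})\prod_{i\leq2<j}(1-p^{-1-y_i-y_j})^{-1}$. So $Z_{a,b}(y)$ is the Euler product of $\sum_n\sigma_{y_1,y_2}(bn)\sigma_{y_3,y_4}(an)/n$. In other words, when $\tRe(y_i+y_j)>0$ for $i\leq2<j$,
\begin{equation}\label{series}
\cZ(y)=\frac{\tau^{\langle y\rangle}}{\sqrt{ab}}\sum_{am_1m_2=bn_1n_2}m_1^{-\frac12-y_1}m_2^{-\frac12-y_2}n_1^{-\frac12-y_3}n_2^{-\frac12-y_4}.
\end{equation}
Next, if $|\tRe y_i|<2/5$ and $|\tRe\langle y\rangle|<1/3$, then the factor of $P_a(y)$ at $p^\nu\|a$ is holomorphic and $O((\nu+1)p^{2\nu/5})$. In this region, therefore,
\begin{equation}\label{Zbound}
\cZ(y)\ll T^{\tRe\langle y\rangle}(ab)^{-\frac12}\prod_{i\leq2<j}|\zeta(1+y_i+y_j)|.
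\end{equation}
Finally, take $w=(y_1,y_2,-y_3,-y_4)$ as coordinates. Then $\cZ$ is symmetric in $w_1,w_2$ and in $w_3,w_4$, and $\cS$ is the sum of its six images under permutations of the $w_i$. For $|\tRe y_i|<1/6$ the function $\cS\prod_{i<j}(w_i-w_j)$ is holomorphic and antisymmetric, so it vanishes when $w_i=w_j$. Hence $\cS$ is holomorphic there. By Cauchy's formula it has polynomial growth in any narrower tube.

Fix a smooth $V$ on $(0,\infty)$ with $V(x)+V(1/x)=1$ and $V(x)=0$ for $x\geq2$. Its Mellin transform $\widetilde V(s)=-s^{-1}\int_0^\infty V'(x)x^s\,dx$ is odd and decays rapidly in vertical strips. Its only pole is at $s=0$, with residue $1$. Put $[s,u,v]=(s+u,s-u,s+v,s-v)$, and for a function $D$ of four variables let
\begin{equation}\label{flat}
D^\flat(z)=\frac1{(2\pi i)^3}\int_{(\eta)}\int_{(\eta)}\int_{(2\eta)}D\big(z+[s,u,v]\big)\widetilde V(s)\widetilde V(u)\widetilde V(v)\,ds\,du\,dv.
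\end{equation}

\begin{lemma}\label{afe}
Let $z'$ run over the images of $z$ under the eight elements of the group generated by $y_1\leftrightarrow y_2$, $y_3\leftrightarrow y_4$ and $\iota:y\mapsto(-y_4,-y_3,-y_2,-y_1)$. Then
\[
E(a,b)=\sum_{z'}\int_\R\Psi(t)\big(\cF^\flat-\cZ^\flat-\cZ_*^\flat\big)(z')\,dt+O\big(\Delta^{O(1)}T^{\frac34}(ab)^{-\frac12}\big).
\]
\end{lemma}

\begin{proof}
If $\phi$ is holomorphic and of polynomial growth in $|\tRe s|\leq c$, then
\[
\phi(0)=\frac1{2\pi i}\int_{(c)}\big(\phi(s)+\phi(-s)\big)\widetilde V(s)\,ds.
\]
Take $D=\cF-\cS$ and apply this in each of $s,u,v$. It expresses $D(z)$ as the sum of the eight integrals \eqref{flat} with $[\pm s,\pm u,\pm v]$ in place of $[s,u,v]$. The three generators are linear, and they send $[s,u,v]$ to $[s,-u,v]$, $[s,u,-v]$ and $[-s,v,u]$. Since $u$ and $v$ have the same contour and kernel, the eight integrals would be the values $D^\flat(z')$ if $D$ were invariant under the generators.

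Now $\cS$ is invariant under all three generators, and $\cF$ under the first two. For $\tRe y_i\ll\eta$ and $|y|\leq T^{1/2}$, the functional equation and Stirling's formula give
\[
\cF(\iota y)=\cF(y)\big(1+O((1+|y|)^2/T)\big),
\]
and the classical fourth moment bound gives $\int_T^{2T}|\cF(y)|\,dt\ll\Delta^{O(1)}T(ab)^{-1/2}$. Larger $y$ contribute negligibly. Hence
\[
E(a,b)=\sum_{z'}\int_\R\Psi(t)\big(\cF^\flat-\cS^\flat\big)(z')\,dt+O\big(\Delta^{O(1)}(ab)^{-\frac12}\big).
\]

Up to $O(1/\log T)$, the exponents of $\tau$ in the six terms of $\cS(z'+[s,u,v])$ are $\pm2s$ and $\pm u\pm v$, and their poles lie on $u=0$, $v=0$ and $2s=\pm u\pm v$. The exponents $2s$ and $u+v$ belong to $\cZ$ and $\cZ_*$. In the other four terms we move $s$ to $\tRe s=1/7$. Then we move $u$ to $\tRe u=1/4$ if the exponent is $-u\pm v$, and $v$ to $\tRe v=1/4$ if it is $u-v$. No pole is crossed, since $2/7>1/4$. As $1/7+1/4<2/5$ and $2/7<1/3$, the bound \eqref{Zbound} applies. It shows that each of these terms contributes $O(\Delta T^{-1/4}(ab)^{-1/2})$ to $\cS^\flat(z')$.
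\end{proof}

Each $z'$ is again $O(1/\log T)$, so from now on we fix one of them and call it $z$. About $\Psi$ we use only that it is flat at $T$.

\subsection{Initial manipulations}

In $\cF^\flat(z)$ we truncate the integrals at height $T^{1/2}$, so that the poles of $\zeta$ are not met, move $s$ to $\tRe s=1$, and restore the tails. Expanding the Dirichlet series gives, up to a negligible error,
\begin{equation}\label{expand}
\int_\R\Psi(t)\cF^\flat(z)\,dt=\sum_{m_1,m_2,n_1,n_2}\int_\R\Psi(t)G(m_1,m_2,n_1,n_2;t)\Big(\frac{am_1m_2}{bn_1n_2}\Big)^{-it}dt,
\end{equation}
where
\[
G(m_1,m_2,n_1,n_2;t)=\frac{\tau^{\langle z\rangle}V(m_1m_2n_1n_2/\tau^2)V(m_1/m_2)V(n_1/n_2)}{\sqrt{ab}\;m_1^{\frac12+z_1}m_2^{\frac12+z_2}n_1^{\frac12+z_3}n_2^{\frac12+z_4}}.
\]
Given $m_1,n_1$, write
\[
d=(am_1,bn_1),\qquad am_1=dk,\qquad bn_1=dl.
\]
The substitution $h=km_2-ln_2$, $x=m_2/l$ matches the pairs $(m_2,n_2)\in\Z^2$ with the pairs $(h,x)$ such that $h\in\Z$ and $x\in h\overline k/l+\Z$, where $k\overline k\equiv1\pmod l$. With $\xi=h/(klx)$ we have $n_2=kx(1-\xi)$, and the oscillating factor in \eqref{expand} is $(1-\xi)^{it}$. We replace the integral on the right of \eqref{expand} by
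\[
F(x,h)=\int_\R\Psi(t)\omega(x,t)\e\Big(-\frac{\tau h}{klx}\Big)dt,\qquad\omega(x,t)=G(m_1,lx,n_1,kx;t).
\]
Here $\omega(\cdot,t)$ has compact support in $(0,\infty)$, and it vanishes unless $m_1n_1\ll T$.

To justify the replacement, note that the terms with $|\xi|>\Delta/T$ are negligible in total, both before and after it, by integration by parts in $t$. For the other terms put $U=am_1m_2$ and $U'=bn_1n_2$. Then $U\ll TQ^{1/2}$ and $|U-U'|\leq\Delta U/T$, and the two integrands differ by $O(\Delta^2/(TU))$. By the divisor bound the error, summed over all $a,b$, is
\begin{equation}\label{linear}
\lle\sum_{U\ll TQ^{1/2}}\frac{\Delta^2}U\Big(1+\frac{\Delta U}T\Big)\lle\Delta^3Q^{\frac12}.
\end{equation}

For $h\neq0$ we apply Poisson summation in $x$. With $\widehat F(j,h)=\int F(x,h)\e(-jx)\,dx$, our sum becomes $\mathcal D(a,b)+\mathcal R(a,b)$, where
\begin{align*}
\mathcal D(a,b)&=\sum_{m_1,n_1}\Big(\sum_{r\geq1}F(r,0)+\sum_{h\neq0}\widehat F(0,h)\Big),\\
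\mathcal R(a,b)&=\sum_{m_1,n_1}\sum_{h,j\neq0}\e\Big(\frac{hj\overline k}l\Big)\widehat F(j,h).
\end{align*}

\subsection{The main terms}

\begin{lemma}\label{exact}
We have $\mathcal D(a,b)=\int_\R\Psi(t)\big(\cZ^\flat+\cZ_*^\flat\big)(z)\,dt$.
\end{lemma}

\begin{proof}
Fix $m_1,n_1$. By Poisson summation,
\[
\sum_{h\in\Z}F(x,h)=2\pi klx\sum_{r\geq1}\Psi(2\pi klxr)\,\omega(x,2\pi klxr).
\]
Integrate over $x$, substitute $t=2\pi klxr$, and remove the term $h=0$. This shows that $m_1,n_1$ contribute $\int\Psi(t)\Lambda(t)\,dt$ to $\mathcal D(a,b)$, where
\[
\Lambda(t)=\sum_{r\geq1}\omega(r,t)+\sum_{r\geq1}\frac\tau{klr^2}\,\omega\Big(\frac\tau{klr},t\Big)-\int_0^\infty\omega(x,t)\,dx.
\]
The function $\Omega(w)=\int_0^\infty\omega(x,t)x^w\,dx$ is entire, and
\begin{equation}\label{inv}
\omega(x,t)=\frac1{2\pi i}\int_{(c)}\Omega(w)x^{-1-w}\,dw
\end{equation}
for every real $c$. We use this with $c>0$ in the first sum and with $c<0$ in the second. Moving the second contour to the right of $w=0$ leaves the term $\Omega(0)$, which cancels the integral in $\Lambda(t)$. So for $c>0$,
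\begin{equation}\label{two}
\Lambda(t)=\frac1{2\pi i}\int_{(c)}\Omega(w)\Big(\zeta(1+w)+\Big(\frac\tau{kl}\Big)^{-w}\zeta(1-w)\Big)dw.
\end{equation}

On the other hand, $\omega(x,t)$ is the transform \eqref{flat} of $y\mapsto\psi(y)x^{-1-y_2-y_4}$, where
\[
\psi(y)=\tau^{\langle y\rangle}(ab)^{-\frac12}m_1^{-\frac12-y_1}l^{-\frac12-y_2}n_1^{-\frac12-y_3}k^{-\frac12-y_4}.
\]
Take $w=y_2+y_4$, which has positive real part, as a variable of integration in place of $s$. By uniqueness of the Mellin transform, the resulting formula is \eqref{inv}. By \eqref{two}, we therefore obtain $\Lambda(t)$ on replacing $x^{-1-w}$ by $\zeta(1+w)+(\tau/kl)^{-w}\zeta(1-w)$. Since $\psi(y)(\tau/kl)^{-w}=\psi(y^*)$, this says that $\Lambda(t)$ is the transform \eqref{flat} of
\[
\psi(y)\zeta(1+y_2+y_4)+\psi(y^*)\zeta(1+y_2^*+y_4^*).
\]

It remains to sum over $m_1,n_1$. The solutions of $am_1m_2=bn_1n_2$ are $(m_2,n_2)=(lr,kr)$ with $r\geq1$, so \eqref{series} reads
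\[
\sum_{m_1,n_1}\psi(y)\zeta(1+y_2+y_4)=\cZ(y).
\]
Apart from a factor independent of $m_1,n_1$, the value $\psi(y)$ is $d^{-1-y_1-y_3}k^{-1-y_1-y_4}l^{-1-y_2-y_3}$. Hence the sum converges absolutely, and the identity persists, as long as $y_1+y_3$, $y_1+y_4$ and $y_2+y_3$ have positive real parts. On the contour in \eqref{flat} we have $\tRe y=(3\eta,\eta,3\eta,\eta)+o(1)$, so this holds for both $y$ and $y^*$.
\end{proof}

\subsection{The non-zero frequencies}

We now show that
\begin{equation}\label{Rbound}
\sum_{a,b}|\mathcal R(a,b)|\lle\Delta^5\big(T^{\frac12}Q+T^{\frac34}Q^{\frac12}\big).
\end{equation}
Fix $d\ll QT$ and put $a'=a/(a,d)$, $b'=b/(b,d)$ and $q=a'b'$. The pairs $m_1,n_1$ with this value of $d$ correspond to the coprime pairs $k,l$ with $a'\mid k$ and $b'\mid l$. Using smooth dyadic partitions of unity, we localize
\[
k\asymp K,\qquad l\asymp L,\qquad x\asymp Y,\qquad|h|\asymp H,\qquad|j|\asymp J,
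\]
and we fix the signs of $h$ and $j$. With $m_1=dk/a$ and $n_1=dl/b$, the localized function $dklx\,\Psi(t)\omega(x,t)$ of $(k,l,x,t)$ is flat at $(K,L,Y,T)$. Since $a/d\leq a'$ and $b/d\leq b'$, the support of $V$ forces
\[
K\ll a'LY,\qquad L\ll b'KY,\qquad KLY\ll Tq^{\frac12}.
\]
In particular $Y\gg q^{-1/2}$ and $K^2,L^2\ll Tq^{3/2}$.

In $\widehat F(j,h)$, integration by parts in $t$ saves any power of $1+HT/(KLY)$. After the $t$-integral has been taken, integration by parts in $x$ saves any power of $1+JY$. These savings absorb the factors produced by differentiating in $h,j,k,l$. So each piece of $\mathcal R(a,b)$ has the form
\begin{equation}\label{piece}
\frac T{dKL}\sum_{\substack{a'\mid k,\ b'\mid l\\(k,l)=1}}\ \sum_{h,j\geq1}W(h,j,k,l)\e\Big(\pm\frac{hj\overline k}l\Big)
\end{equation}
with $W$ flat at $(H,J,K,L)$, and with negligible error we may assume that $H\leq\Delta KLY/T$ and $J\leq\Delta/Y$. Thus
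\begin{equation}\label{ranges}
HJ\leq\Delta^2KL/T\ll\Delta^2q,\qquad K,L\ll qT^{\frac12}.
\end{equation}

We have $\overline k/l\equiv-\overline l/k+1/(kl)\pmod1$, and the factor $\e(\pm hj/kl)$ can be absorbed into $W$ by \eqref{ranges}. So \eqref{piece} and \eqref{ranges} are symmetric in $(a',k,K)$ and $(b',l,L)$. The product of $a'L/K$ and $b'K/L$ is $q$, and we may therefore assume that $a'L/K\leq q^{1/2}$.

Poisson summation in $k/a'$ modulo $l$ turns \eqref{piece} into
\begin{equation}\label{piece2}
\frac T{dL\sqrt{a'}}\sum_{h,j\geq1}\sum_{r\in\Z}\sum_{\substack{b'\mid l\\(l,a')=1}}\frac{S(\overline{a'}hj,\pm r;l)}{l\sqrt{a'}}\int_0^\infty W(h,j,Ky,l)\e\Big(-\frac{rKy}{a'l}\Big)dy.
\end{equation}
For $r=0$ we have a Ramanujan sum, of size at most $(hj,l)$. By \eqref{ranges} these terms contribute
\[
\lle\frac{THJ}{dLq}\leq\frac{\Delta^2K}{dq}\ll\frac{\Delta^2T^{\frac12}}d,
\]
which is acceptable in \eqref{Rbound}. In the other terms we fix the sign of $r$ and localize $|r|\asymp R$. The integral then gives a weight which is flat at $(H,J,R,L)$, and with negligible error we may assume that $R\leq\Delta a'L/K\leq\Delta q^{1/2}$. Let $X$ be the power of two nearest to $L\sqrt{a'/(HJR)}$. By \eqref{ranges},
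\[
X^2\asymp\frac{a'L^2}{HJR}\gg\frac T{\Delta^3},
\]
and the factor in front of \eqref{piece2} is $\asymp T/(dX\sqrt{HJR})$.

Now we sum over $a$ and $b$. Fix $d$, the divisors $(a,d)$ and $(b,d)$ of $d$, all signs and dyadic parameters (including $X$ and the dyadic range of $q$), and which of the two symmetric cases occurs. For each $d$ there are $\lle1$ such choices, and for each choice $a',b'$ determine $a,b$. Theorem~\ref{kl}, with zero weight for the pairs that do not occur, bounds the contribution of one choice by
\[
\lle\frac{\Delta^3T}{dX}\big(Q+\sqrt{QX}\big)\ll\frac{\Delta^5}d\big(T^{\frac12}Q+T^{\frac34}Q^{\frac12}\big).
\]
Summing over $d$ gives \eqref{Rbound}.

\subsection{Completion of the proofs}\label{s:end}

Lemmas~\ref{afe} and~\ref{exact}, together with \eqref{linear} and \eqref{Rbound}, bound the sum in Theorem~\ref{abs} by $\Delta^{O(1)}(T^{1/2}Q+T^{3/4}Q^{1/2})$. Since $\eta$ is arbitrarily small, that theorem follows.

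For Theorem~\ref{main}, multiply out $A\overline B$ and extract the greatest common divisor $g$ of the two indices. The error term is
\[
\sum_{g\leq T^\vartheta}\frac1g\sum_{(a,b)=1}\alpha_{ga}\overline{\beta_{gb}}\,E(a,b),
\]
and we apply Theorem~\ref{abs} with $Q=T^{2\vartheta}$.\qed

\section{A sum of Kloosterman sums}

In this section we prove Theorem~\ref{kl}. We shall separate variables as follows. If $W$ is flat at $(N_1,\dots,N_k)$, then
\begin{equation}\label{sep}
W(x_1,\dots,x_k)=\sum_{\nu\in\Z^k}c_\nu\prod_{i=1}^kw_{\nu,i}(x_i),\qquad|c_\nu|\leq\kappa_\nu,\qquad\sum_\nu\kappa_\nu\ll1.
\end{equation}
Here $w_{\nu,i}$ is flat at $N_i$ uniformly in $\nu$, and $\kappa_\nu$ and $w_{\nu,i}$ depend on $W$ only through the $N_i$ and the flatness constants. To see this, expand $W$ in a Fourier series in the variables $\log(x_i/N_i)$ on a box larger than its support, and multiply by a fixed cutoff in each variable. The Fourier coefficients are at most $\kappa_\nu^{k+1}$ for some rapidly decreasing $\kappa_\nu>0$, and we put one factor $\kappa_\nu$ into each $w_{\nu,i}$.

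\subsection{The Kuznetsov formula}\label{s:tools}

Let $q=ab$ with $(a,b)=1$. Let $f$ run over orthonormal bases of the Maass and holomorphic cusp forms for $\Gamma_0(q)$, and over the Eisenstein series $E_{\mathfrak c}(\cdot,\frac12+it_f)$. We write $df$ for counting measure on the cusp forms and Lebesgue measure on the continuous spectrum. A non-holomorphic $f$ has eigenvalue $\frac14+t_f^2$, and its $n$th Fourier term, for $n\neq0$, is
\[
\rho_f(n)(y\cosh\pi t_f)^{\frac12}K_{it_f}(2\pi|n|y)\e(nx).
\]
For holomorphic $f$ of weight $k$ we put $t_f=k$ and write the $n$th Fourier coefficient as $\rho_f(n)((4\pi n)^{k-1}/\Gamma(k))^{1/2}$. Let $\rho_f'(n)$ denote the coefficients of the image of $f$ under the Atkin--Lehner involution attached to $a$, so that $\rho_f'=\rho_f$ when $a=1$. A Maass cusp form is \emph{exceptional} if $t_f=i\theta_f$ with $\theta_f>0$. For all other $f$ we put $\theta_f=0$. We quote four standard facts.

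\smallskip
\noindent(A) \emph{The Kuznetsov formula} (\cite[Theorem 1]{DI} for the cusps $\infty$ and $1/b$, whose Kloosterman sums are computed in \cite[Section 2.3]{KY}). For $m,n\geq1$ and $\phi\in C_c^\infty(0,\infty)$,
\begin{equation}\label{kuz}
\sum_{\substack{b\mid l\\(l,a)=1}}\frac{S(\overline am,\pm n;l)}{l\sqrt a}\,\phi\Big(\frac{4\pi\sqrt{mn}}{l\sqrt a}\Big)=\int\overline{\rho_f(m)}\rho_f'(\pm n)\phi^\pm(f)\,df,
\end{equation}
where $\phi^\pm(f)=\int_0^\infty B_f^\pm(x)\phi(x)\,dx/x$. Up to non-zero real absolute constants,
\[
B_f^+=i\,\frac{J_{2it_f}-J_{-2it_f}}{\sinh\pi t_f},\qquad B_f^-=\cosh(\pi t_f)K_{2it_f}
\]
in the non-holomorphic case, and $B_f^+=i^kJ_{k-1}$, $B_f^-=0$ in weight $k$.

\smallskip
\noindent(B) \emph{The large sieve} \cite[Theorem 2]{DI}. For $U,N\geq1$ and complex $u_n$,
\[
\int_{|t_f|\leq U}\Big|\sum_{n\sim N}u_n\rho_f(\pm n)\Big|^2df\ll_\eps\Big(U^2+\frac{N^{1+\eps}}q\Big)\sum_{n\sim N}|u_n|^2,
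\]
and likewise for $\rho_f'$.

\smallskip
\noindent(C) \emph{Selberg's bound} \cite{S}. We have $\theta_f\leq1/4$.

\smallskip
\noindent(D) \emph{Hecke theory and convexity} (see \cite[Chapters 5 and 14]{IK}). The exceptional forms may be taken to be eigenfunctions of the Hecke operators $T_n$ with $(n,q)=1$. Their eigenvalues $\lambda_f(n)$ satisfy the Hecke relations, and $\rho_f(n_0n)=\rho_f(n_0)\lambda_f(n)$ for $n_0\mid q^\infty$ and $(n,q)=1$. The function $L_q(s,f)=\sum_{(n,q)=1}\lambda_f(n)n^{-s}$ is the $L$-function of a newform of level dividing $q$, with the Euler factors at $p\mid q$ removed. It is entire, and $L_q(s,f)\ll_\eps q^{1/4+\eps}|s|$ for $\tRe s\geq1/2$.

\smallskip
We also need the size of the Bessel transforms. If $\phi$ is flat at $1/X$ with $X\geq1$, then
\begin{equation}\label{bessel}
\phi^\pm(f)\ll X^{2\theta_f}(1+|t_f|)^{-\frac52}\log2X
\end{equation}
(compare \cite[Lemma 7.1]{DI}). For $|t_f|\geq1$ this follows on inserting the power series of $J_\nu$ and $I_\nu$ and using the decay of the Mellin transform of $\phi$. For $|t_f|<1$ it follows because the kernels are difference quotients in $\nu$ of those series. Moreover, for $|\nu|\leq1/2$ and $x$ below a small absolute constant $x_0$, the series gives $-\partial_\nu J_\nu(x)\asymp x^\nu\log(1/x)$. Integrating in $\nu$, we get
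\begin{equation}\label{positive}
\frac{J_{-2\theta}(x)-J_{2\theta}(x)}{\sin\pi\theta}\asymp\frac{x^{-2\theta}-x^{2\theta}}\theta\gg x^{-2\theta}\qquad(0<\theta\leq\tfrac14,\ 0<x<x_0).
\end{equation}

From now on, a sequence $u$ of \emph{length} $N\gg1$ is supported on $n\asymp N$ and satisfies $\sum|u_n|^2\lle1$. For $X>0$ define
\[
\cE_q(X;u)=1+\frac Nq+\sum_{f\text{ exceptional}}X^{2\theta_f}\Big|\sum_nu_n\rho_f(n)\Big|^2.
\]
This does not depend on the orthonormal basis chosen in each eigenspace. By (B) and (C),
\begin{equation}\label{basic}
\cE_q(X;u)\lle1+\frac Nq\quad(X\leq1),\qquad\cE_q(X;u)\leq\Big(1+\frac XY\Big)^{\frac12}\cE_q(Y;u)\quad(X,Y>0).
\end{equation}
Let $\cK_{a,b}^\pm(u,v;\phi)$ be the left side of \eqref{kuz}, multiplied by $\overline{u_m}v_n$ and summed over $m,n$.

\begin{lemma}\label{both}
Let $X\geq1$.
\begin{itemize}
\item[(i)] If $\phi$ is flat at $1/X$ and $X_1,X_2>0$ satisfy $X_1X_2=X^2$, then
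\[
\cK_{a,b}^\pm(u,v;\phi)\lle\cE_{ab}(X_1;u)^{\frac12}\cE_{ab}(X_2;v)^{\frac12}.
\]
\item[(ii)] There is a fixed $\phi_0\in C_c^\infty(0,\infty)$ such that, for $u$ of length $N$,
\[
\cE_q(X;u)\leq\tRe\cK_{1,q}^+\big(u,u;\phi_0(X\,\cdot)\big)+O_\eps\big(T^\eps(1+N/q)\big).
\]
\end{itemize}
\end{lemma}

\begin{proof}
For (i), apply \eqref{kuz}, \eqref{bessel} and the Cauchy--Schwarz inequality, writing $X^{2\theta_f}=X_1^{\theta_f}X_2^{\theta_f}$. The non-exceptional spectrum is bounded by (B) on dyadic ranges of $t_f$. In the exceptional part of the second factor we may replace $\rho_f'(\pm n)$ by $\rho_f(n)$, because the Atkin--Lehner involution and the reflection $x+iy\mapsto-x+iy$ act unitarily on each eigenspace.

For (ii), take $\phi_0$ to be a real multiple of a non-negative bump function supported in $(0,x_0)$. By \eqref{positive}, the multiple can be chosen so that the transform of $\phi_0(X\,\cdot)$ is at least $X^{2\theta_f}$ at every exceptional $f$. The rest of the spectrum is bounded as in (i).
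\end{proof}

\subsection{Proof of Theorem~\ref{kl}}

We say that a sequence $u$ of length $N$ has \emph{type I} or \emph{type II} if, respectively,
\[
u_n=N^{-\frac12}w(n)\qquad\text{or}\qquad u_n=N^{-\frac12}\sum_{hj=n}w(h,j),
\]
where $w$ is flat at $N$, or at some $(H,J)$ with $HJ=N$. Both types are preserved when $u_n$ is multiplied by a function of $n$ that is flat at $N$. The next proposition is proved in Section~\ref{s:exc}. Its first bound is a smooth form of \cite[Theorem 7]{DI}, and its second is our substitute for \cite[Theorem 2]{W}.

\begin{proposition}\label{exc}
Let $Q\geq1$, $X>0$, and let $u$ have length $N$. Then
\begin{align}
\sum_{q\sim Q}\cE_q(X;u)&\lle Q+N+\sqrt{NX}&&\text{if $u$ has type I},\label{typeI}\\
\sum_{q\sim Q}\cE_q(X;u)&\lle\Big(Q+\frac{N^2}Q\Big)\Big(1+\frac X{\sqrt Q}\Big)^{\frac12}&&\text{if $u$ has type II}.\label{typeII}
\end{align}
\end{proposition}

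As a function of $h,j,r$ and $4\pi\sqrt{hjr}/(l\sqrt a)$, the weight $W_{a,b}$ in Theorem~\ref{kl} is flat at $(H,J,R,1/X)$. By \eqref{sep}, it is enough to bound $\sqrt{HJR}\sum_{a,b}|\cK_{a,b}^\pm(u,v;\phi)|$, where $u$ has type II and length $HJ$, $v$ has type I and length $R$, $\phi$ is flat at $1/X$, and none of these depends on $a,b$. Apply Lemma~\ref{both}(i) with $X_1=X/\sqrt Q$ and $X_2=X\sqrt Q$. By Proposition~\ref{exc},
\[
\sum_{q\sim Q}\cE_q(X_1;u)\lle\Delta^4\big(Q+\sqrt{QX}\big),\qquad\sum_{q\sim Q}\cE_q(X_2;v)\lle\Delta\big(Q+\sqrt{QX}\big).
\]
Each $q$ arises from $\lle1$ pairs $a,b$, so the Cauchy--Schwarz inequality finishes the proof.\qed

\subsection{Proof of Proposition~\ref{exc}}\label{s:exc}

We begin with the level switching of \cite[Section 8]{DI}, which reads a Kloosterman sum of modulus $qc$ at level $c$ instead of level $q$.

\begin{lemma}\label{switch}
For $Q\geq1$, $X>0$ and $u$ of length $N$,
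\[
\sum_{q\sim Q}\cE_q(X;u)\lle Q+N+\sup_w\sum_{c\ll NX/Q}\cE_c(X;uw),
\]
where $w$ runs over a family of functions that are uniformly flat at $N$.
\end{lemma}

\begin{proof}
By \eqref{basic} we may assume that $X\geq1$. Choose a non-negative $\chi\in C_c^\infty(0,\infty)$ equal to $1$ on $[1,2]$. Multiply the inequality in Lemma~\ref{both}(ii) by $\chi(q/Q)$ and sum over $q$. Apart from an error $\lle Q+N$, the right side is the real part of
\[
\sum_{c\asymp NX/Q}\ \sum_{m,n}\overline{u_m}u_n\sum_{c\mid l}\frac{S(m,n;l)}l\,\phi_0\Big(\frac{4\pi X\sqrt{mn}}l\Big)\chi\Big(\frac l{cQ}\Big).
\]
Insert smooth cutoffs in $m$ and $n$ equal to $1$ on the support of $u$. As a function of $m$, $n$ and $4\pi\sqrt{mn}/l$, the weight is then flat at $(N,N,1/X)$, uniformly in $c$. Now separate variables by \eqref{sep} and apply Lemma~\ref{both}(i) with $a=1$, $b=c$ and $X_1=X_2=X$.
\end{proof}

\subsubsection{Proof of \eqref{typeII}}

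We claim that for $u$ of type II, every level $c$ and every $X\geq1$,
\begin{equation}\label{crude}
\cE_c(X;u)\lle\frac Nc+c+X.
\end{equation}
Take the basis in (D). Write $h=h_0h_1$ and $j=j_0j_1$ with $h_0j_0\mid c^\infty$ and $(h_1j_1,c)=1$, so that $\rho_f(hj)=\rho_f(h_0j_0)\lambda_f(h_1j_1)$. The Hecke relations give
\[
\sum_{(h_1j_1,c)=1}\frac{\lambda_f(h_1j_1)}{h_1^{s}j_1^{s'}}=L_c(s,f)L_c(s',f)\prod_{p\nmid c}\big(1-p^{-s-s'}\big).
\]
By Mellin inversion and the convexity bound on $\tRe s=\tRe s'=1/2+\eps$,
\[
\sum_{(h_1j_1,c)=1}\lambda_f(h_1j_1)\,w(h_0h_1,j_0j_1)\lle\Big(\frac{cN}{h_0j_0}\Big)^{\frac12}.
\]
There are $\lle1$ pairs $h_0,j_0$ with $h_0j_0\ll N$, and hence
\[
\Big|\sum_nu_n\rho_f(n)\Big|^2\lle c\sum_{\substack{n\mid c^\infty\\n\ll N}}\frac{|\rho_f(n)|^2}n.
\]
Next apply Lemma~\ref{both}(ii) to the indicator sequence of a single integer $n$. There are $O(nX/c)$ moduli $l$, and the trivial bound $|S(n,n;l)|\leq l$ gives
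\[
\sum_{f\text{ exceptional}}X^{2\theta_f}|\rho_f(n)|^2\lle1+\frac{nX}c.
\]
The last two estimates prove \eqref{crude}.

Now use Lemma~\ref{switch} with $X=\sqrt Q$, followed by \eqref{crude}:
\[
\sum_{q\sim Q}\cE_q(\sqrt Q;u)\lle Q+N+\sum_{c\ll N/\sqrt Q}\Big(\frac Nc+c+\sqrt Q\Big)\lle Q+\frac{N^2}Q.
\]
By \eqref{basic}, this gives \eqref{typeII} for every $X$.

\subsubsection{Proof of \eqref{typeI}}

Here we follow \cite{DI}. We may assume that $N\geq1$. Suppose first that $Q\leq N$, and apply Lemma~\ref{both}(ii) with $X=N$. The moduli satisfy $l\asymp N^2$, and each occurs for $\lle1$ values of $q$. Opening the Kloosterman sum and applying Poisson summation in $m$ and $n$, we find
\[
\sum_{q\sim Q}\cE_q(N;u)\lle N+\frac1N\sum_{l\asymp N^2}\ \sum_{\substack{x,y\in\Z\\l\mid xy-1}}\Big(1+\frac{|x|}N\Big)^{-2}\Big(1+\frac{|y|}N\Big)^{-2}\lle N.
\]
In the last step, the two pairs with $xy=1$ are counted $O(N^2)$ times, and for the other pairs we use the divisor bound. By \eqref{basic}, this proves \eqref{typeI} for $Q\leq N$.

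Now fix $\delta>0$. We show by induction on $i\geq0$ that
\[
\sum_{q\sim Q}\cE_q(X;u)\lle Q+N+T^\delta\sqrt{NX}
\]
for all $Q\leq NT^{i\delta}$, all $X$ and all $u$ of type I and length $N$. The case $i=0$ has just been proved. Let $N<Q\leq NT^{(i+1)\delta}$ and put $Y=Q^2/(NT^{2\delta})$. Lemma~\ref{switch}, applied with $Y$ in place of $X$, leads to levels $c\ll QT^{-2\delta}$. For large $T$ these are covered by the induction hypothesis, so
\[
\sum_{q\sim Q}\cE_q(Y;u)\lle Q+N+T^\delta\sqrt{NY}\ll Q.
\]
By \eqref{basic}, the sum at $X$ is therefore $\lle Q(1+X/Y)^{1/2}\leq Q+T^\delta\sqrt{NX}$, which completes the induction. Since $Q\leq T^{O(1)}$, only $O(1/\delta)$ steps are needed. As $\delta$ is arbitrary, \eqref{typeI} follows.\qed

\end{document}
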